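\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\K}{{\mathcal K}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\W}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropy decay without couplings]{Entropy decay for finite-volume
Fokker--Planck schemes without couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short and self-contained proof is given for the theorem of J\"ungel and
Schuh on the exponential decay of $\phi$-entropies along a finite-volume
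scheme for Fokker--Planck equations with non-additive potentials. The time
derivative of the Fisher information is written as a sum over two-step
paths and estimated by a single inequality, the monotonicity of the
gradient of a convex function. This yields the convex Sobolev, Poincar\'e,
and Beckner inequalities with the original constants. The constant
originally stated for the modified logarithmic Sobolev inequality is shown
to be false in general. It is replaced by one that is at least as large as
the constant delivered by the coupling proof.
\end{abstract}

\maketitle

\section{Introduction}

J\"ungel and Schuh \cite{JS24} proved that a finite-volume scheme for the
Fokker--Planck equation dissipates convex entropies at an explicit
exponential rate, even if the potential is not a sum of functions of one
variable. Their proof constructs a coupling of the associated Markov chain
and verifies, by a long computation, the hypotheses of a criterion of
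Conforti \cite{Con22}. We show that the coupling, the criterion, and the
computation can be replaced by an elementary argument of less than one
page.

\subsection{The setting}

Let $\sigma>0$ and consider
$\pa_t u=\sigma^2\Delta u+\diver(u\na V)$ on $[-K,K]^d$ with no-flux
boundary conditions. We divide the domain into cubes of side length $h$,
where $2K/h\ge 2$ is an integer. Let $\K_h$ be the set of their centers,
and let $V^h(x)$ be the average of $V$ over the cube centered at $x$. We
write $x\sim y$ if $x,y\in\K_h$ and $|x-y|=h$. The scheme of \cite{JS24} is
the forward equation of the Markov chain with generator
\begin{equation}\label{1.L}
  \L_h f(x)=\sum_{y:\,y\sim x}c(x,y)\big(f(y)-f(x)\big),\qquad
  c(x,y)=\theta e^{-(V^h(y)-V^h(x))/(2\sigma^2)},
\end{equation}
where $\theta=\sigma^2/h^2$. We denote the semigroup by $S_t=e^{t\L_h}$.
The invariant probability measure $m_h$ is proportional to
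$\exp(-V^h/\sigma^2)$.

\subsection{Main results and key ideas}

For a convex function $\phi$, set
$\Phi(a,b)=(\phi'(a)-\phi'(b))(a-b)$. The $\phi$-entropy and the Fisher
information of $f:\K_h\to(0,\infty)$ are
\begin{align*}
  \Hc^\phi(f|m_h)&=\sum_{x\in\K_h}\phi(f(x))m_h(x)
  -\phi\bigg(\sum_{x\in\K_h}f(x)m_h(x)\bigg),\\
  \F(f)&=\frac12\sum_{x\sim y}m_h(x)c(x,y)\Phi(f(x),f(y)).
\end{align*}
Sums over $x\sim y$ always run over ordered pairs, so that $\F(f)$ is the
Dirichlet form $\mathcal{E}(\phi'(f),f)$. We look for $\lambda>0$ such that
the convex Sobolev inequality and the decay estimate
\begin{equation}\label{1.csi}
  \lambda\Hc^\phi(f|m_h)\le\F(f),\qquad
  \Hc^\phi(S_tf|m_h)\le e^{-\lambda t}\Hc^\phi(f|m_h)
\end{equation}
hold for all $f\ge0$ and $t\ge0$.

The main result of \cite{JS24}, Theorem 4 there, assumes that $\Phi$ is
convex and that the rates satisfy a diagonal dominance condition with gap
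$\kappa_\phi$. It asserts \eqref{1.csi} with $\lambda=\kappa_\phi$ in
general, with $\lambda=\alpha\kappa_\phi$ for the power entropies of order
$\alpha\in(1,2]$, and with $\lambda=2\kappa_\phi$ for the Boltzmann entropy.
We prove the first two assertions as stated (Theorem \ref{thm.decay}).
{\em The third assertion is false in general}: no universal factor larger
than one can stand in front of $\kappa_\phi$ (Proposition \ref{prop.ex}).
We prove it with a corrected constant, which equals $2\kappa_\phi$ under the
additional condition that is used in the proof in \cite{JS24}. For
completeness, we also derive the $L^1$ Wasserstein estimate of \cite{JS24}
without constructing a coupling (Theorem \ref{thm.W}).

Following Bakry and Emery \cite{BaEm85}, we differentiate $\F$ along the
semigroup. The derivative is a sum over paths $x\sim y\sim z$, and the
weight of a path depends only on its endpoints. The paths with $z=x$ produce
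the dissipation. All other paths are controlled by the monotonicity of
$\na\Phi$. Applied to opposite sides of a square of the grid, it shows that
the paths around the square give a nonpositive sum if their weights are
equal. Applied to the two edges of one path, it allows us to charge the
excess weight to these edges. The dissipation that remains on an edge is
exactly the quantity in the diagonal dominance condition.

\subsection{Comparison to the literature}

The proof in \cite{JS24} is the only previous one known to us for general
$\phi$ and non-additive $V$. It defines coupling rates by a case
distinction, invokes \cite[Prop.~2.1]{Con22}, and verifies its main
hypothesis in \cite[Lemma 17]{JS24} by expanding, shifting, and regrouping
sums over the whole grid. Our splitting of the weights corresponds to the
synchronous and non-synchronous parts of that coupling. In terms of paths,
however, both parts are visibly symmetric. Every cancellation then takes
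place on one square or on one path, and all the constants follow from one
estimate.

The closest relative of our argument comes from the theory of entropic Ricci
curvature. Erbar, Maas, and Tetali \cite{EMT15} wrote the Hessian of the
Boltzmann entropy as a sum over pairs of adjacent edges and grouped them
into triangles and squares. Erbar, Henderson, Menz, and Tetali
\cite[Theorem 3.9]{EHMT17} treated non-constant rates by splitting off the
smallest weight on each square and absorbing the rest in the diagonal
terms. We borrow this idea. Their estimates rest on properties of the
logarithmic mean and concern the Boltzmann entropy. Here they are replaced
by the monotonicity of $\na\Phi$, which covers all admissible $\phi$ at
once.

The use of the convexity of $\Phi$ for commuting moves goes back, in the
logarithmic case, to Caputo, Dai Pra, and Posta \cite{CPP09}. The scalar
inequality behind the factor $\alpha$ is contained in
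\cite[Lemma 2.1]{Con22}. The geometric mean in our logarithmic constant
appears for $d=1$ in the work of Mielke \cite[Sec.~5]{Mie13}. Further
results in one dimension or for additive potentials are given in
\cite{ChJo13,JuYu17,MaMa16}. Pedrotti \cite{Ped23} derived curvature bounds
from Conforti's coupling rates. Caputo, M\"unch, and Salez \cite{CMS24}
deduced entropy decay from Wasserstein contraction. Their theorem requires a
non-expanding coupling and is restricted to the Boltzmann entropy. None of
these results is used in our proofs.

Section \ref{sec.def} collects the notation for the Markov chain, and
Section \ref{sec.main} states the results. The key estimate is shown in
Section \ref{sec.path}, and the proofs are completed in Section
\ref{sec.proofs}.

\section{The continuous-time Markov chain}\label{sec.def}

Since $c(x,y)=\theta\sqrt{m_h(y)/m_h(x)}$ for $x\sim y$, the weights of an
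edge $x\sim y$ and of a path $x\sim y\sim z$ satisfy
\begin{equation}\label{2.w}
\begin{aligned}
  Q(x,y)&:=m_h(x)c(x,y)=\theta\sqrt{m_h(x)m_h(y)},\\
  w(x,y,z)&:=Q(x,y)c(y,z)=\theta^2\sqrt{m_h(x)m_h(z)}.
\end{aligned}
\end{equation}
In particular, $Q$ is symmetric and the chain is reversible. Hence, $S_t$
preserves the $m_h$-mean, and for $f>0$,
\begin{equation}\label{2.dH}
  \frac{\dd}{\dd t}\Hc^\phi(S_tf|m_h)
  =\sum_{x\sim y}Q(x,y)\phi'(S_tf(x))\big(S_tf(y)-S_tf(x)\big)=-\F(S_tf).
\end{equation}
The chain is finite and irreducible, so $S_tf$ converges to a positive
constant as $t\to\infty$.

Let $G=\{\pm he_1,\ldots,\pm he_d\}$, and set $c(x,y)=0$ if $y\notin\K_h$.
For $x\sim y$ and $\delta=y-x$, define
\begin{equation}\label{2.kappa}
  \kappa(x,y)=c(x,y)-c(y,y+\delta)
  -\sum_{\gamma\in G,\,\gamma\perp\delta}
  \big(c(y,y+\gamma)-c(x,x+\gamma)\big)^+,
\end{equation}
where $a^+=\max\{a,0\}$. The numbers $\kappa_\pm(i,j)$ of \cite{JS24} are
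$\kappa(i,i\pm he_j)$. Finally, let
$$
  \kappa_\phi=\min_{x\sim y}\big(\kappa(x,y)+\kappa(y,x)\big).
$$
This is the constant of \cite{JS24}. Despite the notation, it does not
depend on $\phi$.

\section{Main results}\label{sec.main}

\subsection{Exponential decay in $\phi$-entropy}

We keep the labels of the hypotheses from \cite{JS24}. As in that paper, the
strong convexity of $V$, called (A2), is not assumed in the theorem.
\begin{itemize}
\item[(A1)] The function $\phi\in C^0([0,\infty))\cap C^1((0,\infty))$ is
convex, and $\Phi$ is convex on $(0,\infty)^2$.
\item[(A3)] We have $\kappa(x,y)>0$ whenever $x\sim y$.
\end{itemize}
If $f$ has zeros, $\F(f)$ is defined through
$\Phi(a,b)=\lim_{\eps\downarrow0}\Phi(a+\eps,b+\eps)\in[0,\infty]$. The
Boltzmann entropy and the power entropies correspond to
$$
  \phi_1(a)=a\log a-a+1,\qquad
  \phi_\alpha(a)=\frac{a^\alpha-a}{\alpha-1}-a+1\quad(1<\alpha\le2).
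$$
They are known to satisfy (A1). Indeed,
$\phi_\alpha''(a)=\alpha a^{\alpha-2}$ gives
$$
  \Phi(a,b)=\alpha\int_0^1\frac{(a-b)^2}{(ta+(1-t)b)^{2-\alpha}}\dd t,
$$
and the integrand is convex, because its denominator is concave and
$(u,v)\mapsto u^2/v$ is jointly convex and nonincreasing in $v>0$.

\begin{theorem}[Exponential decay]\label{thm.decay}
Under Assumptions {\rm (A1)} and {\rm (A3)}, both inequalities in
\eqref{1.csi} hold for all $f\ge0$ and $t\ge0$ with
\begin{itemize}
\item[\rm (i)] $\lambda=\kappa_\phi$ for every $\phi$;
\item[\rm (ii)] $\lambda=\alpha\kappa_\phi$ for $\phi=\phi_\alpha$,
$1<\alpha\le2$ (Beckner and Poincar\'e inequalities);
\item[\rm (iii)] $\lambda=\kappa_{\log}:=\min_{x\sim y}
\big(\sqrt{\kappa(x,y)}+\sqrt{\kappa(y,x)}\big)^2$ for $\phi=\phi_1$
(modified logarithmic Sobolev inequality).
\end{itemize}
\end{theorem}

\begin{remark}[The logarithmic constant]\rm
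With $\kappa_{\min}=\min_{x\sim y}\kappa(x,y)$, we have
$$
  \kappa_\phi+2\kappa_{\min}\le\kappa_{\log}\le2\kappa_\phi.
$$
The left-hand side is the constant that Conforti's criterion gives for the
coupling of \cite{JS24}. The value $2\kappa_\phi$ is obtained in
\cite[Lemma 18]{JS24} from the inequality $\kappa_{\min}\ge\kappa_\phi/2$.
Whenever this inequality is true, part (iii) gives $2\kappa_\phi$ as well.
But it does not follow from (A3), and without it the conclusion can fail.
\qed\end{remark}

\begin{proposition}[Counterexample]\label{prop.ex}
Fix $d$, $\sigma$, the grid $\K_h$, and $C>1$. There exist a strongly convex
quadratic potential satisfying {\rm (A3)} and a function $f>0$ such that,
for $\phi=\phi_1$,
$$
  \F(f)<C\kappa_\phi\Hc^{\phi}(f|m_h).
$$
\end{proposition}

\subsection{Exponential decay in the Wasserstein distance}

Let $p_t$ be the transition function of the chain, and let $\W_1$ be the
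$L^1$ Wasserstein distance for the Euclidean metric. The following result is
\cite[Theorem 8]{JS24}.

\begin{theorem}[Wasserstein decay]\label{thm.W}
Under Assumption {\rm (A3)}, all probability measures $\nu$, $\eta$ on $\K_h$
satisfy
$\W_1(\nu p_t,\eta p_t)\le\sqrt{d}e^{-\kappa_\phi t}\W_1(\nu,\eta)$ for
$t\ge0$.
\end{theorem}

\section{Two-step paths}\label{sec.path}

We note first that (A1) makes $\phi'$, and hence $\Phi$, differentiable. For
positive $a\neq b$, the convex function $\Phi(\cdot,b)$ has one-sided
derivatives at $a$. Thus, $\phi'=\phi'(b)+\Phi(\cdot,b)/(\cdot-b)$ has
one-sided derivatives $\phi''_\pm(a)$, and the convexity of $\Phi(\cdot,b)$
gives $(a-b)(\phi''_+(a)-\phi''_-(a))\ge0$. Taking $b$ on either side of $a$
shows that $\phi''_+(a)=\phi''_-(a)$. We may therefore define
\begin{equation}\label{4.Psi}
  \Psi(a,b):=(a-b)\pa_1\Phi(a,b)=\Phi(a,b)+\phi''(a)(a-b)^2.
\end{equation}

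\begin{lemma}[Dissipation of the Fisher information]\label{lem.key}
Under Assumption {\rm (A1)}, every $f>0$ satisfies
$$
  \frac{\dd}{\dd t}\bigg|_{t=0}\F(S_tf)
  \le-\sum_{x\sim y}Q(x,y)\kappa(x,y)\Psi(f(x),f(y)).
$$
\end{lemma}

\begin{proof}
We write $f_x=f(x)$, $\Psi_{xy}=\Psi(f_x,f_y)$, and
$$
  T(x,y,z)=\pa_2\Phi(f_x,f_y)(f_z-f_y).
$$
Since $\Phi$ is symmetric, $\pa_1\Phi(a,b)=\pa_2\Phi(b,a)$, and so
$T(y,x,y)=-\Psi_{xy}$. Since $\Phi$ is convex,
$\na\Phi(A)\cdot(B-A)+\na\Phi(B)\cdot(A-B)\le0$. For $A=(f_x,f_y)$ and
$B=(f_v,f_z)$, where $x,y,z,v\in\K_h$ are arbitrary, this reads as
\begin{equation}\label{4.mono}
  T(x,y,z)+T(y,x,v)+T(v,z,y)+T(z,v,x)\le0.
\end{equation}

{\em Step 1: Splitting of the weights.} Let $P$ be the set of paths
$x\sim y\sim z$ with $z\neq x$. By the symmetry of $Q$ and $\Phi$,
\begin{equation}\label{4.dF}
\begin{aligned}
  \frac{\dd}{\dd t}\bigg|_{t=0}\F(S_tf)
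  &=\sum_{x\sim y}Q(x,y)\pa_2\Phi(f_x,f_y)\L_hf(y)
  =\sum_{x\sim y\sim z}w(x,y,z)T(x,y,z)\\
  &=\sum_PwT-\sum_{x\sim y}Q(x,y)c(x,y)\Psi_{xy},
\end{aligned}
\end{equation}
where the last sum comes from the paths $(y,x,y)$.

A path $(x,y,z)\in P$ is either straight or runs along two sides of a unique
square of the grid, whose fourth vertex is $v=x+z-y\in\K_h$. By \eqref{2.w},
the eight paths on this square have only two weights, one for each diagonal,
namely $w(x,y,z)$ and $w(y,x,v)$. Let $q(x,y,z)$ be the smaller of the two,
and let $q=0$ for straight paths. The excess $s=w-q$ is nonnegative and
satisfies $s(x,y,z)=s(z,y,x)$. It equals $Q(x,y)c(y,z)$ for a straight path
and $Q(x,y)(c(y,z)-c(x,v))^+$ otherwise. Therefore, definition
\eqref{2.kappa} says that
\begin{equation}\label{4.row}
  \sum_{z:\,(x,y,z)\in P}s(x,y,z)=Q(x,y)\big(c(x,y)-\kappa(x,y)\big).
\end{equation}

{\em Step 2: The squares.} Let $x,y,z,v$ be the vertices of a square in
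cyclic order. Adding \eqref{4.mono} for $(x,y,z,v)$ and for $(y,z,v,x)$, we
find that the sum of $T$ over the eight paths on the square is nonpositive.
As $q\ge0$ is constant on these paths, $\sum_PqT\le0$.

{\em Step 3: The excess.} The choice $v=y$ in \eqref{4.mono} gives
$T(x,y,z)+T(z,y,x)\le\Psi_{xy}+\Psi_{zy}$. We multiply by $s(x,y,z)/2$, sum
over $P$, and use the symmetry of $s$ and \eqref{4.row}:
$$
  \sum_PsT\le\sum_{(x,y,z)\in P}s(x,y,z)\Psi_{xy}
  =\sum_{x\sim y}Q(x,y)\big(c(x,y)-\kappa(x,y)\big)\Psi_{xy}.
$$
Inserting $w=q+s$ and the last two estimates into \eqref{4.dF} proves the
lemma.
\end{proof}

\section{Proofs of the main results}\label{sec.proofs}

\subsection{Exponential decay in $\phi$-entropy}

We prove Theorem \ref{thm.decay}. Suppose that
\begin{equation}\label{5.edge}
  \kappa(x,y)\Psi(a,b)+\kappa(y,x)\Psi(b,a)\ge\lambda\Phi(a,b)
  \quad\mbox{for all }x\sim y,\ a,b>0,
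\end{equation}
and let $f>0$. We apply Lemma \ref{lem.key} to $S_tf$ and combine the two
orientations of each edge to find that
$\frac{\dd}{\dd t}\F(S_tf)\le-\lambda\F(S_tf)$. By \eqref{2.dH}, the function
$t\mapsto\F(S_tf)-\lambda\Hc^\phi(S_tf|m_h)$ is nonincreasing. It tends to
zero as $t\to\infty$, so it is nonnegative. This is the first inequality in
\eqref{1.csi}, and the second one follows from \eqref{2.dH} and Gr\"onwall's
lemma. For $f\ge0$, we apply both inequalities to $f+\eps$ and let
$\eps\downarrow0$. It remains to check \eqref{5.edge} in the three cases,
using (A3).

(i) By \eqref{4.Psi}, we have $\Psi\ge\Phi$, which gives \eqref{5.edge} with
$\lambda=\kappa_\phi$.

(ii) For $\phi=\phi_\alpha$ with $1<\alpha\le2$, we compute
$$
  \Psi(a,b)-\alpha\Phi(a,b)=\alpha b(a-b)(b^{\alpha-2}-a^{\alpha-2})\ge0,
$$
which gives \eqref{5.edge} with $\lambda=\alpha\kappa_\phi$.

(iii) Let $\phi=\phi_1$, $k=\kappa(x,y)$, and $k'=\kappa(y,x)$. The
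left-hand side of \eqref{5.edge} equals
\begin{align*}
  (k+k')\Phi(a,b)+\Big(\frac{k}{a}+\frac{k'}{b}\Big)(a-b)^2
  &\ge(k+k')\Phi(a,b)+2\sqrt{kk'}\,\frac{(a-b)^2}{\sqrt{ab}}\\
  &\ge\big(\sqrt{k}+\sqrt{k'}\big)^2\Phi(a,b),
\end{align*}
since $|a-b|/\sqrt{ab}=2\sinh(\frac12|\log(a/b)|)\ge|\log(a/b)|$. This gives
\eqref{5.edge} with $\lambda=\kappa_{\log}$, and Theorem \ref{thm.decay} is
proved.\qed

\subsection{The counterexample}

We prove Proposition \ref{prop.ex}. Let $\xi_n=-K+(n+\frac12)h$ for
$0\le n<2K/h$ be the possible values of a coordinate. For $M>1$, we choose
$$
  V(x)=\sum_{j=1}^dU(x_j),\qquad
  U(\xi_0+rh)=\sigma^2\big(r(r-1)\log2+2r\log M\big)\quad(r\in\R).
$$
This potential is quadratic and strongly convex, and $V^h-V$ is constant.
Each coordinate jumps from $\xi_n$ to $\xi_{n+1}$ at rate $\theta/(2^nM)$
and back at rate $\theta2^nM$, regardless of the other coordinates. In
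particular, the sum in \eqref{2.kappa} vanishes. The upward rates decrease
strictly in $n$, so $\kappa(x,y)>0$ for upward steps. For a step from
$\xi_{n+1}$ to $\xi_n$, we have $\kappa(x,y)=\theta M$ if $n=0$ and
$\kappa(x,y)=\theta2^{n-1}M$ if $n\ge1$. Hence, (A3) holds and
$\kappa_\phi\ge\theta M$.

Fix $b>1$, and let $f=1$ on $\{x_1=\xi_0\}$ and $f=b$ elsewhere. Since
$m_h(x_1=\xi_{n+1})=(2^nM)^{-2}m_h(x_1=\xi_n)$, the mass
$\eps=m_h(x_1\neq\xi_0)$ tends to zero as $M\to\infty$. Using
$\phi_1(1)=\phi_1'(1)=0$, we obtain
\begin{align*}
  \F(f)&=m_h(x_1=\xi_1)\,\theta M(b-1)\log b
  \le\eps\kappa_\phi(b-1)\log b,\\
  \Hc^{\phi_1}(f|m_h)&=\eps\phi_1(b)-\phi_1\big(1+\eps(b-1)\big)
  =\eps\phi_1(b)+O(\eps^2).
\end{align*}
Consequently,
$$
  \limsup_{M\to\infty}\frac{\F(f)}{\kappa_\phi\Hc^{\phi_1}(f|m_h)}
  \le\frac{(b-1)\log b}{b\log b-b+1}.
$$
The right-hand side equals $e-1<2$ for $b=e$ and tends to one as
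$b\to\infty$. It suffices to take first $b$ and then $M$ large enough.\qed

\subsection{Exponential decay in the Wasserstein distance}

We prove Theorem \ref{thm.W} by the standard dual argument with Lipschitz
functions; compare \cite{MuWo19,Oll09}. Set
$\Lip(g)=\max_{x\sim y}(g(y)-g(x))$ and let $\Lip(g)\le1$. Fix $x\sim y$ and
write $\delta=y-x$, $\rho=1-(g(y)-g(x))\ge0$, $a_\gamma=c(x,x+\gamma)$, and
$b_\gamma=c(y,y+\gamma)$. The contribution of $\gamma\in G$ to
$\L_hg(y)-\L_hg(x)$, in which terms with zero rate are omitted, satisfies
\begin{align*}
  b_\gamma\big(g(y+\gamma)&-g(y)\big)-a_\gamma\big(g(x+\gamma)-g(x)\big)\\
  &\le\begin{cases}
  b_\gamma-a_\gamma+a_\gamma\rho&\mbox{if }\gamma=\delta,\\
  a_\gamma-b_\gamma+b_\gamma\rho&\mbox{if }\gamma=-\delta,\\
  |a_\gamma-b_\gamma|+\min\{a_\gamma,b_\gamma\}\rho
  &\mbox{if }\gamma\perp\delta.
  \end{cases}
\end{align*}
In the last case, we split off the common rate $\min\{a_\gamma,b_\gamma\}$
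and used $g(y+\gamma)-g(x+\gamma)\le1$. By \eqref{2.kappa}, the terms
without $\rho$ add up to $-\kappa(x,y)-\kappa(y,x)$. Thus,
$$
  \L_hg(y)-\L_hg(x)\le-\kappa_\phi+\mathcal{T}\rho,\quad\mbox{where }
  \mathcal{T}=2\max_{z\in\K_h}\sum_{\gamma\in G}c(z,z+\gamma).
$$
It follows that $\Lip(g+\tau\L_hg)\le1-\tau\kappa_\phi$ for
$0<\tau\le1/\mathcal{T}$. By homogeneity and
$S_t=\lim_{n\to\infty}(I+\frac{t}{n}\L_h)^n$, we have
$\Lip(S_tg)\le e^{-\kappa_\phi t}\Lip(g)$ for all $g$. Now, $\Lip(g)/h$ is
the Lipschitz constant of $g$ for the metric $|x-y|_1=\sum_j|x_j-y_j|$. By
the Kantorovich--Rubinstein duality, the $L^1$ Wasserstein distance between
$\nu$ and $\eta$ for this metric equals
$\sup_{\Lip(g)\le h}\sum_xg(x)(\nu(x)-\eta(x))$. It therefore contracts by
the factor $e^{-\kappa_\phi t}$, and
$|x-y|\le|x-y|_1\le\sqrt{d}|x-y|$ yields the claim.\qed

\end{document}
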